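\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Fusion formula for Birman--Murakami--Wenzl algebras\\ \vspace{.3cm}
and reflection of the spectral parameter}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vskip .5cm
\begin{abstract}
\noindent
The fusion formula of Isaev, Molev and Ogievetsky for the primitive idempotents of
Birman--Murakami--Wenzl algebras is derived from one symmetry. A baxterized element whose second
argument is a Jucys--Murphy element becomes, after two linear denominators are cleared, invariant under
the reflection of its first argument. The same proof gives a one-parameter family of fusion formulas.
\end{abstract}

\section{Introduction}

The Birman--Murakami--Wenzl (BMW) algebras \cite{BW}, \cite{Mu1} act on tensor powers of the vector
representations of the orthogonal and symplectic quantum groups, and their primitive idempotents serve
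to decompose these tensor powers. For generic parameters a complete system of such idempotents is
formed by the joint spectral projectors of the Jucys--Murphy elements. It is labelled by up-down
tableaux, see \cite{LR}, \cite{IO2} and \cite{We}.

\vskip .2cm
A {\it fusion procedure} expresses the same idempotents as values of a product of solutions of the
Yang--Baxter equation. For the symmetric group such formulas go back to Jucys \cite{Ju}, see also
\cite{Ch} and \cite{Na}. Molev \cite{Mo} showed that, if the variables are evaluated one at a time,
the formula comes down to taking residues of the resolvents of the Jucys--Murphy elements. His method
was carried over to the Hecke algebras in \cite{IMOs} and to the Brauer algebras in \cite{IM} and
\cite{IMO1}. The formula for the BMW algebras is due to Isaev, Molev and Ogievetsky
\cite[Theorem 2]{IMO2}. The aim of this note is to give it a simpler proof.

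\vskip .2cm
The main work in \cite{IMO2} is an inductive lemma which identifies a product of baxterized elements
with a function of a Jucys--Murphy element, on the image of an idempotent. In the induction step two
triple products are expanded, the terms free of the element $\kappa_i$ are cancelled, and a remaining
rational identity is left to the reader. Cui \cite[Lemma 3.1]{Cui} follows this route for the cyclotomic
BMW algebras and reduces the remaining identity to two scalar ones. The recent treatment \cite{JKLMZ}
of the Hecke and Hecke--Clifford algebras also relies on an inductive verification on the image of an
idempotent.

\vskip .2cm
We avoid this verification. The two kinds of factors in the fusion function are one and the same
function, taken at $u$ and at the reflected point $\bar u=-q\nu/u$. If the Jucys--Murphy element $y_j$
is used as the second spectral variable, then a two-line calculation gives
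$$(\bar u-y_{j+1})\,T_j(u,y_j)\,(u-y_j)=T_j\,(u-y_j)(\bar u-y_j)+(q-q^{-1})(y_jy_{j+1}-u\bar u)\ ,$$
and the right hand side is visibly symmetric in $u$ and $\bar u$. So there is no second product to
expand, and there are no terms to match. The resulting relation holds in the algebra itself, with no
tableau or idempotent in it, and it telescopes along the fusion function.

\vskip .2cm
The last step of the proof, which extracts an idempotent from a resolvent, is that of \cite{Mo} and
\cite{IMO2}. The reflection $u\mapsto\bar u$ appears in the scattering interpretation of the fusion
function in \cite{IMO2}. The substitution of commuting elements for spectral variables is familiar from
the intertwiners of affine Hecke algebras; for intertwiners in the BMW case see \cite{IO2}. Our
calculation starts from the standard commutation rule between $T_j$ and $y_j$, whose form for resolvents
can be found in \cite[Section 3.2]{DRV}.

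\vskip .2cm
Section \ref{secB} and paragraph 1 of Section \ref{secI} contain the definitions and the standard facts
we use, all of which predate \cite{IMO2}. The proof occupies paragraphs 2--4 of Section \ref{secI}.
In paragraph 5 we note that it leaves a parameter free.

\section{Birman--Murakami--Wenzl algebra}\label{secB}

\paragraph{1. Generators and relations.} Let $q$ and $\nu$ be generic nonzero complex numbers, and put
$\delta:=q-q^{-1}$. The algebra $BMW_n$ has invertible generators $T_1,\dots,T_{n-1}$. With the elements
$\kappa_i$ defined by
\begin{equation}\label{skein}T_i+\delta\,\kappa_i=T_i^{-1}+\delta\ ,\end{equation}
its relations are
$$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\ ,\qquad T_iT_j=T_jT_i\quad\text{for}\ \ |i-j|>1\ ,$$
$$\kappa_iT_i=T_i\kappa_i=\nu\kappa_i\ ,\qquad
\kappa_iT_j^{\pm1}\kappa_i=\nu^{\mp1}\kappa_i\quad\text{for}\ \ |i-j|=1\ .$$
This algebra is finite-dimensional. All identities below are identities of rational functions with
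values in $BMW_n$, and we write a fraction only when its numerator and denominator commute.

\paragraph{2. Baxterized elements and reflection.} Set
\begin{equation}\label{bar}c:=-q^{-1}\nu^{-1}\ ,\qquad \bar u:=\frac{1}{cu}\ .\end{equation}
The map $u\mapsto\bar u$ is an involution. The baxterized elements, see \cite{Jo} and \cite{Mu2}, are
taken in the normalization of \cite{IMO2}:
\begin{align*}
T_i(u,v)&:=T_i+\frac{\delta}{v/u-1}+\frac{\delta}{1+\nu^{-1}qv/u}\,\kappa_i\ ,\\
Q_i(v,u;c)&:=T_i+\frac{\delta}{cuv-1}+\frac{\delta}{1+\nu^{-1}qcuv}\,\kappa_i\ .
\end{align*}
In the notation (\ref{bar}) these definitions read
\begin{equation}\label{bax}
T_i(u,v)=T_i+\frac{\delta u}{v-u}+\frac{\delta\nu^2}{\nu^2-\bar uv}\,\kappa_i\ ,\qquad
Q_i(v,u;c)=T_i(\bar u,v)\ .
\end{equation}
The element $T_i(u,v)$ is a rational function of $u/v$ which takes the invertible value $T_i$ at
$u/v=0$. Hence it has an inverse, again rational in $u/v$.

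\paragraph{3. Jucys--Murphy elements.} These are given by
\begin{equation}\label{jm}y_1=1\ ,\qquad y_{j+1}=T_j\,y_j\,T_j\ .\end{equation}
Clearly $y_j$ commutes with $T_i$ and $\kappa_i$ for $i>j$. It is well known, see \cite{DRV} and
\cite{IO2}, that $y_1,\dots,y_n$ commute with each other and that
\begin{equation}\label{yyk}y_j\,y_{j+1}\,\kappa_j=\nu^2\kappa_j\ .\end{equation}

We define $T_j(u,y_j)$ by substituting $v=y_j$ in (\ref{bax}), keeping the coefficient of $\kappa_j$
{\it on its left}. By (\ref{yyk}) and the commutativity of $y_j$ and $y_{j+1}$, we may replace $\nu^2$ by
$y_jy_{j+1}$ in this coefficient. Thus
\begin{equation}\label{baxy}
T_j(u,y_j)=T_j+\frac{\delta u}{y_j-u}+\frac{\delta\, y_{j+1}}{y_{j+1}-\bar u}\,\kappa_j\ .
\end{equation}
We shall also need the solutions of the reflection equation found in \cite{IO1},
\begin{equation}\label{L}L_j(u):=\frac{cu\,y_j-1}{u-y_j}=-cu\,\frac{\bar u-y_j}{u-y_j}\ .\end{equation}
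Neither the reflection equation nor the Yang--Baxter equation will be used.

\section{Idempotents and fusion function}\label{secI}

\paragraph{1. Up-down tableaux.} An up-down tableau of length $n$ is a sequence
$U=(\Lambda_1,\dots,\Lambda_n)$ of Young diagrams in which each $\Lambda_j$ arises from $\Lambda_{j-1}$
by adding or removing a box, with $\Lambda_0=\varnothing$. If this box lies in row $a$ and column $b$,
the quantum content $c_j(U)$ is $q^{2(b-a)}$ for an added box and $\nu^2q^{2(a-b)}$ for a removed one.

\vskip .2cm
We use the following description of the generic algebra, see \cite{We}, \cite{LR} and \cite{IO2}.
The algebra $BMW_n$ is semisimple, and its irreducible representations have bases labelled by the up-down
tableaux of length $n$. The diagonal matrix units $E_U$ in these bases are pairwise orthogonal primitive
idempotents, and
\begin{equation}\label{spec}\sum_U E_U=1\ ,\qquad y_jE_U=E_U\,y_j=c_j(U)\,E_U\ .\end{equation}
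Distinct tableaux have distinct sequences of contents. The only other consequence of genericity we need
is the inequality $c\,c_j(U)^2\neq1$. All of this holds, for instance, if $q^r\nu^s\neq1$ for all
integers $(r,s)\neq(0,0)$.

\paragraph{2. Spectral projectors.} Fix a tableau $U$ of length $n$ and write $c_j=c_j(U)$. Let $P_k$ be
the sum of the $E_V$ over all tableaux $V$ of length $n$ whose first $k$ contents are $c_1,\dots,c_k$.
Then
$$P_0=1\ ,\qquad P_n=E_U\ ,\qquad P_k\,y_j=c_jP_k\quad\text{for}\ \ j\leqslant k\ .$$
The scalar function $\dfrac{u-c_k}{cuc_k-1}\,\dfrac{cux-1}{u-x}$ of $u$ equals $1$ if $x=c_k$, and it
vanishes at $u=c_k$ if $x\neq c_k$. Taking $x=c_k(V)$ for each summand $E_V$ of $P_{k-1}$, we obtain from
(\ref{spec})
\begin{equation}\label{proj}
\frac{u-c_k}{cuc_k-1}\,P_{k-1}\,L_k(u)\,\Big|_{u=c_k}=P_k\ .
\end{equation}

\paragraph{3. Symmetry lemma.} The next relation does not involve the tableau.

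\vskip .3cm
\noindent{\bf Lemma 1.} {\it For $j=1,\dots,n-1$,}
\begin{equation}\label{exch}T_j(\bar u,y_j)\,L_j(u)=L_{j+1}(u)\,T_j(u,y_j)\ .\end{equation}

\noindent{\it Proof.} Write $T,\kappa,y,y'$ for $T_j,\kappa_j,y_j,y_{j+1}$. By (\ref{skein}) and
(\ref{jm}) we have $y'(T+\delta\kappa)=Ty+\delta y'$. Therefore (\ref{baxy}) gives
\begin{align*}
(\bar u-y')\,T(u,y)\,(u-y)&=\bigl(\bar uT-y'(T+\delta\kappa)\bigr)(u-y)-\delta u\,(\bar u-y')\\
&=T\,(\bar u-y)(u-y)+\delta\,(y'y-u\bar u)\ .
\end{align*}
The last expression is invariant under $u\mapsto\bar u$, so
$$(u-y')\,T(\bar u,y)\,(\bar u-y)=(\bar u-y')\,T(u,y)\,(u-y)\ .$$
Dividing by $u-y'$ on the left and by $u-y$ on the right, and using (\ref{L}), we get (\ref{exch}).
\hfill$\Box$

\paragraph{4. Fusion procedure.} The fusion function of \cite{IMO2} is
\begin{equation}\label{psi}
\Psi_U(u_1,\dots,u_n):=\Bigl(\,\prod_{k=1}^n\frac{u_k-c_k}{cu_kc_k-1}\Bigr)\,
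{\cal Y}_1(u_1)\,{\cal Y}_2(u_1,u_2)\cdots{\cal Y}_n(u_1,\dots,u_n)\ ,
\end{equation}
where ${\cal Y}_1=L_1$ and
\begin{multline}\label{Y}
{\cal Y}_k(u_1,\dots,u_{k-1},u):=Q_{k-1}(u_{k-1},u;c)\cdots Q_1(u_1,u;c)\\
\times L_1(u)\;T_1(u,u_1)^{-1}\cdots T_{k-1}(u,u_{k-1})^{-1}\ .
\end{multline}

\vskip .1cm
\noindent{\bf Theorem 2} (Isaev--Molev--Ogievetsky){\bf .} {\it For every up-down tableau $U$ of length
$n$ the following consecutive evaluations are well defined, and}
\begin{equation}\label{main}
\Psi_U(u_1,\dots,u_n)\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots\big|_{u_n=c_n}=E_U\ .
\end{equation}

\noindent{\it Proof.} Applying (\ref{exch}) for $j=1,\dots,k-1$ in turn, we find
\begin{equation}\label{tel}
T_{k-1}(\bar u,y_{k-1})\cdots T_1(\bar u,y_1)\;L_1(u)=L_k(u)\;T_{k-1}(u,y_{k-1})\cdots T_1(u,y_1)\ .
\end{equation}
Multiply (\ref{tel}) by $P_{k-1}$ on the left. On each side, $y_j$ commutes with all factors standing
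to the left of $T_j(\,\cdot\,,y_j)$. So the argument $y_j$ of this factor can be moved up to $P_{k-1}$,
where it becomes $c_j$. Since $T_j(\bar u,c_j)=Q_j(c_j,u;c)$, division on the right by
$T_{k-1}(u,c_{k-1})\cdots T_1(u,c_1)$ yields
$$P_{k-1}\,{\cal Y}_k(c_1,\dots,c_{k-1},u)=P_{k-1}\,L_k(u)\ .$$
By (\ref{proj}),
\begin{equation}\label{step}
\frac{u_k-c_k}{cu_kc_k-1}\,P_{k-1}\,{\cal Y}_k(c_1,\dots,c_{k-1},u_k)\,\Big|_{u_k=c_k}=P_k\ .
\end{equation}
For $m>k$, the variable $u_k$ enters ${\cal Y}_m$ only through rational functions of $u_ku_m$ and of
$u_m/u_k$. These are regular at $u_k=c_k\neq0$ as long as $u_m$ is a variable. Starting from $P_0=1$,
we conclude from (\ref{step}) that the $k$-th evaluation in (\ref{main}) is well defined and turns the
product of the first $k$ functions ${\cal Y}$, with their scalar factors, into $P_k$. The last
evaluation gives $P_n=E_U$.\hfill$\Box$

\paragraph{Example.} In $BMW_2$ we have $T_1=qS-q^{-1}A+\nu\Pi$, where $S$, $A$ and $\Pi$ are the three
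primitive idempotents. Here $y_1=1$ and $y_2=T_1^2$, so Lemma 1 says that
$${\cal Y}_2(1,u)=\frac{cu\,T_1^2-1}{u-T_1^2}
=\frac{cuq^2-1}{u-q^2}\,S+\frac{cuq^{-2}-1}{u-q^{-2}}\,A+\frac{cu\nu^2-1}{u-\nu^2}\,\Pi\ .$$
The evaluations for $c_2=q^2$, $q^{-2}$ and $\nu^2$ pick out $S$, $A$ and $\Pi$, respectively.

\paragraph{5. A free parameter and the Hecke algebra.} The value $c=-q^{-1}\nu^{-1}$ was needed only to
bring the baxterized elements to the form (\ref{bax}). Let now $c$ be any nonzero number with
$c\,c_k^2\neq1$ for all $k$. Put $\bar u=1/(cu)$ and take (\ref{bax}) as the definition of $T_i(u,v)$ and
$Q_i(v,u;c)$. The function $T_i(u,v)$ still depends only on $u/v$ and equals $T_i$ at $u/v=0$, so Lemma 1
and Theorem 2 hold with the same proofs. This gives a one-parameter family of fusion formulas in $BMW_n$.
For general $c$ we do not claim that the factors satisfy the Yang--Baxter equation.

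\vskip .2cm
In \cite{IMO2} the parameter $c$ is free only in the Hecke algebra, the quotient of $BMW_n$ by the
relations $\kappa_i=0$. For $c\neq0$ the fusion functions obtained there are the images of the above family.

\vskip .2cm
\noindent{\bf Remark.} The equality $y_1=1$ was not used in deriving (\ref{tel}). Hence (\ref{tel}) holds
in the cyclotomic BMW algebras as well, once the affine generator is scaled so that (\ref{yyk}) is
satisfied. There it can replace the calculation in the proof of \cite[Lemma 3.1]{Cui}.

\end{document}
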